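\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbf H}
\newcommand{\Ha}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\tc}{\tilde\chi}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Optimal axial symmetry estimates]{Optimal axial symmetry estimates for rough fractional capillarity droplets}
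\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mihaila proved that a smooth connected droplet with constant contact angle is axially symmetric up to an error of order $\sqrt\de$, where $\de$ is the horizontal Lipschitz constant of its fractional mean curvature. We prove a linear estimate for the cross sections, with the best constant, and a volume estimate with the best exponent, which is $(n-1)/n$. Neither connectedness nor a contact angle is needed, and the estimates hold for distributional solutions with no regularity assumption. In particular, every bounded critical point of the fractional capillarity energy in a half-space is axially symmetric, and the fractional Alexandrov theorem holds for all sets of finite measure and finite fractional perimeter.
\end{abstract}
\maketitle

\section{Introduction}

Wente \cite{We} proved that a bounded drop resting on a hyperplane is axially symmetric if its contact angle is constant and its mean curvature is a function of the height. We study the nonlocal form of this theorem and its stability.

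Fix $n\ge2$ and $s\in(0,1)$. Write $x=(\hat x,x_n)$, $H=\{x_n>0\}$, $K(x)=|x|^{-n-s}$ and $\tc_E=\chi_{E^c}-\chi_E$. The fractional perimeter and the fractional mean curvature of \cite{CRS} are
\[
P_s(E)=\int_E\int_{E^c}K(x-y)\,dy\,dx\,,\qquad \HH^s_E(p)={\rm p.v.}\int_{\R^n}\tc_E(y)K(p-y)\,dy\,.
\]
For a bounded open set $E\subset H$ let $M=\pa E\cap H$ and $D=\diam(E)$, and define the deficit
\[
\de_s(E)=D^{1+s}\sup\Big\{\frac{|\HH^s_E(p)-\HH^s_E(q)|}{|p-q|}:\ p\ne q\in M,\ p_n=q_n\Big\}\,.
\]
For a nonempty cross section $E_h=\{\hat x:(\hat x,h)\in E\}$, let $r_h$ and $R_h$ be the minimum and the maximum of $|\hat x|$ on $\pa E_h\subset\R^{n-1}$. The main theorem of Mihaila \cite{Mi} gives the following estimates.

\medskip
\noindent{\it Suppose that $E$ is connected, and that $\overline M$ is a $C^{2,\alpha}$-hypersurface with boundary, $\alpha>s$, which meets $\pa H$ transversally at a constant angle. Then each horizontal direction is normal to a hyperplane whose reflection $\rho$ satisfies $|E\Delta\rho(E)|\le CD^n\sqrt{\de_s(E)}$. If $\de_s(E)$ is small, then after a horizontal translation $R_h-r_h\le CD^{n+1}|E|^{-1}\sqrt{\de_s(E)}$.}
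\medskip

We find the optimal form of both estimates, for a much larger class of sets. If $P_s(E)<\infty$, the first variation of $P_s$ along a Lipschitz vector field $X$ is
\begin{equation}\label{first}
\begin{gathered}
\de P_s(E)[X]=\int_E\int_{E^c}J_X(x,y)\,dy\,dx\,,\\
J_X=\big(\Div X(x)+\Div X(y)\big)K(x-y)+\big(X(x)-X(y)\big)\cdot\nabla K(x-y)\,,
\end{gathered}
\end{equation}
and $|J_X|\le C\Lip(X)K(x-y)$. The distributional form of the equation $\HH^s_E=g$ is
\begin{equation}\label{weak}
\de P_s(E)[X]=\int_E\Div(gX)\,dx\,.
\end{equation}
We work under either one of the following assumptions.

\medskip
\noindent\textbf{Assumption} (h1). The set $E\subset H$ is bounded and measurable, with $|E|>0$ and $P_s(E)<\infty$. There is a locally Lipschitz $g:H\to\R$, with $g,\pa_1g,\dots,\pa_{n-1}g\in L^1(E)$, such that \eqref{weak} holds for all $X\in C^\infty_c(H;\R^n)$ and for all $X\in C^\infty_c(\R^n;\R^n)$ with $X\cdot e_n\equiv0$.

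\medskip
\noindent\textbf{Assumption} (h2). The set $E\subset H$ is nonempty, bounded and open, and is of class $C^{1,\alpha}$, $\alpha>s$, near each point of $M$. The horizontal part $\hat\nu_E$ of its normal satisfies
\begin{equation}\label{growth}
\int_M|\hat\nu_E|\,x_n^{-s}\,d\Ha^{n-1}<\infty\,.
\end{equation}

\smallskip
Under (h1) we replace $E$ by the open set of those $x$ for which $|B_r(x)\setminus E|=0$ for some $r>0$. This changes $E$ by a null set (Theorem \ref{thm MSW}). We then read $\HH^s_E$ as $g$ in the definition of $\de_s(E)$. Under (h2) we set $g=\HH^s_E$ on $M$. The sets considered in \cite{Mi} satisfy (h2), because for them $\Ha^{n-1}(M\cap\{x_n<h\})\le Ch$.

\begin{theorem}\label{thm main}
Let $E$ satisfy {\rm(h1)} or {\rm(h2)}, and translate it horizontally so that its barycenter lies on the $x_n$-axis. Let $E^*$ be the set whose cross sections are the balls centered on this axis with $\Ha^{n-1}(E^*_h)=\Ha^{n-1}(E_h)$.
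\begin{enumerate}[label={\rm(\alph*)}]
\item If $\rho$ is the reflection across any hyperplane containing the axis, then
\begin{equation}\label{vol}
\frac12|E\Delta\rho(E)|\le|E\Delta E^*|\le4D^n\min\Big\{\Big(\frac{D^n}{|E|}\Big)^{\frac1{n-1}}\de_s(E),\ \de_s(E)^{\frac{n-1}n}\Big\}\,.
\end{equation}
\item Set
\begin{equation}\label{ell}
\ell=\frac{D^{n+1}}{2(n+s)|E|}\,\de_s(E)\,.
\end{equation}
Every nonempty cross section satisfies $\{|\hat x|<R_h-2\ell\}\subset E_h\subset\{|\hat x|<R_h\}$. In particular
\begin{equation}\label{rad}
\frac{R_h-r_h}{D}\le\frac1{n+s}\,\frac{D^n}{|E|}\,\de_s(E)\,.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm sharp}
Whatever vertical axis is used, the following hold among smooth sets.
\begin{enumerate}[label={\rm(\alph*)}]
\item The constant $1/(n+s)$ in \eqref{rad} cannot be lowered.
\item In \eqref{vol}, even at the price of a larger constant, the exponent $1/(n-1)$ cannot be lowered and the exponent $(n-1)/n$ cannot be raised.
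\item For connected sets with any given contact angle in $(0,\pi)$ and with $D^n/|E|$ bounded, the linear rates in \eqref{vol} and \eqref{rad} cannot be improved.
\end{enumerate}
\end{theorem}

\begin{remark}
No smallness of $\de_s(E)$ is required. For $n\ge3$ the exponent $(n-1)/n$ improves on the exponent $1/2$ of \cite{Mi}. For $n=2$ it equals $1/2$, and the gain in \eqref{vol} is the linear bound.
\end{remark}

\begin{remark}
Two questions are left open. The examples for Theorem \ref{thm sharp}(a) and (b) have two components, and we do not know whether connectedness allows a better constant or exponent there. We also do not know whether \eqref{growth} can be dropped from (h2). No condition of this kind appears in (h1).
\end{remark}

Theorem \ref{thm main} applies to the capillarity energy of Maggi and Valdinoci \cite{MV},
\[
\mathcal E_s(E)=\int_E\int_{H\setminus E}K(x-y)\,dy\,dx+\gamma\int_E\int_{H^c}K(x-y)\,dy\,dx+\int_EG(x_n)\,dx\,.
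\]
Here $\gamma\in\R$, and $G$ is locally Lipschitz on $(0,\infty)$ and integrable near $0$. We call a set of finite energy \emph{critical} if the first variation of $\mathcal E_s$ vanishes along every $X\in C_c^\infty(\R^n;\R^n)$ that is tangent to $\pa H$ and satisfies $\int_E\Div X=0$.

\begin{corollary}\label{cor drop}
If $E$ satisfies {\rm(h1)} or {\rm(h2)} and $\de_s(E)=0$, then the nonempty cross sections of $E$ are balls centered on one vertical axis. Up to a null set, this is the case for every bounded critical set $E\subset H$ of $\mathcal E_s$.
\end{corollary}

\begin{corollary}\label{cor alex}
Let $0<|E|<\infty$ and $P_s(E)<\infty$, and let \eqref{weak} hold for all $X\in C_c^\infty(\R^n;\R^n)$ with a locally Lipschitz $g:\R^n\to\R$. If $g$ is constant, then $E$ is a ball, up to a null set. If $E$ is bounded, with barycenter $b$, and $g$ is $L$-Lipschitz on $\pa E$, then for some $R>0$
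\[
B_{R-d}(b)\subset E\subset B_R(b)\,,\qquad d=\frac{D^{n+s+2}L}{(n+s)|E|}\,.
\]
The same conclusions hold for bounded open sets of class $C^{1,\alpha}$, $\alpha>s$, with $g=\HH^s_E$.
\end{corollary}

We now describe the closest earlier work. For smooth sets, the fractional Alexandrov theorem was proved with moving planes in \cite{CFSW,CFMN}, and \cite{Mi} adapts that argument to the contact line. A linear stability estimate for smooth sets, with the square of the factor $D^n/|E|$, is stated in \cite{CFMN}. The slab estimate that it uses to pass from the exponent $1/2$ to the exponent $1$ has since been called into question, see \cite[Section 3.6]{Th}. We do not use that estimate.

The first part of Corollary \ref{cor alex} is the fractional counterpart of the theorem of Delgadino and Maggi \cite{DM} on sets of finite perimeter. Bucur and Fragal\`a \cite{BF} treat measurable sets for locally integrable kernels, a class which excludes $K$. Solutions of \eqref{weak} were analyzed by Millot, Sire and Wang \cite{MSW}, who asked whether flat solutions are regular. For $g=0$ this was recently proved by Wang and Wang \cite{WW}, with a Reifenberg argument. We need nonzero $g$, and we proceed differently, by showing that solutions of \eqref{weak} are viscosity solutions. The proof uses reflection positivity across spheres, in the spirit of Frank and Lieb \cite{FL}.

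Our proof of symmetry does not move planes. We test the equation with a function of the midpoints of the horizontal chords of $E$, and find that no midpoint is farther than $\ell$ from the barycenter in the direction of its chord. This test field is a velocity of the type used in Brock's continuous Steiner symmetrization \cite{Br}. The sign of the interaction between two intervals was exploited for aggregation equations in \cite{CHVY}; see also \cite{DV}. The singular set and the contact line are removed by a cutoff of small $W^{s,1}$-norm, a capacity condition which also appears in \cite{Kim} for nonlocal minimal graphs. What makes the cutoff work for rough sets is that on each chord our test function differs from a smooth one by at most a multiple of the length of the chord.

\section{Regularity of Weak Solutions}\label{sec reg}

We use the smooth approximations
\[
K_\e(x)=(|x|^2+\e^2)^{-(n+s)/2}\,,\qquad \HH^{s,\e}_E=K_\e*\tc_E\,.
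\]
The kernel in \eqref{first} can be written as $J_X=\Div_x(K(x-y)X(x))+\Div_y(K(x-y)X(y))$. Replacing $K$ by $K_\e$, and using the divergence theorem and dominated convergence, we get
\begin{equation}\label{approx}
\de P_s(E)[X]=\lim_{\e\to0}\int_E\Div(\HH^{s,\e}_EX)\,dx
\end{equation}
whenever $P_s(E)<\infty$, $X$ is Lipschitz, and either $E$ or the support of $X$ is bounded. In particular, for bounded $E$ the first variation depends only on the restriction of $X$ to $E$. By mollification, if \eqref{weak} holds for smooth fields with compact support in an open set, then it holds for Lipschitz ones.

The aim of this section is the following statement.

\begin{proposition}\label{prop reg}
Under {\rm(h1)} or {\rm(h2)} there is a relatively closed set $\Sigma\subset M$, of Hausdorff dimension at most $n-2$, such that $E$ is of class $C^1$ near each point of $M\setminus\Sigma$ and
\[
\HH^{s,\e}_E\to g\qquad\text{in }L^1_{\rm loc}(M\setminus\Sigma,\Ha^{n-1})\,.
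\]
\end{proposition}

Under (h2) this is standard, with $\Sigma=\emptyset$. Indeed, near each point $M$ lies between two tangent $C^{1,\alpha}$-paraboloids, so the convergence is locally uniform. Under (h1) we use two known results.

\begin{theorem}[{\cite[Section 6.6, Theorem 6.7, Corollary 6.10]{MSW}}]\label{thm MSW}
Let $g$ be locally Lipschitz in an open set $\Omega$. Let $F$ have finite fractional perimeter and satisfy \eqref{weak} for all $X\in C_c^\infty(\Omega;\R^n)$. Then $F\cap\Omega$ agrees almost everywhere with an open set. With the representative chosen in the introduction, the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item For each $p\in\pa F\cap\Omega$ outside a set of Hausdorff dimension at most $n-2$, there are radii $r_j\to0$ such that $(F-p)/r_j$ converges to a half-space in $L^1_{\rm loc}$, and the boundaries converge locally in Hausdorff distance.
\item If $F_j$ are such sets, with the same $g$, with $\sup_jP_s(F_j)<\infty$ and with $\chi_{F_j}\to0$ in $L^1_{\rm loc}$, then each compact subset of $\Omega$ is disjoint from $\pa F_j$ for large $j$.
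\end{enumerate}
\end{theorem}

If $F$ has an exterior or interior tangent ball at $p\in\pa F$, then the principal value $\HH^s_F(p)$ exists in $[-\infty,\infty]$. We say that $|\HH^s_F|\le\Lambda$ \emph{in the viscosity sense} if $\HH^s_F(p)\le\Lambda$ at points with an exterior tangent ball and $\HH^s_F(p)\ge-\Lambda$ at points with an interior one. The next result is the Euclidean case of Moy's extension of the improvement of flatness theorem of \cite{CRS}.

\begin{theorem}[\cite{Mo}]\label{thm Moy}
For each $\alpha\in(0,s)$ there is $\sigma>0$ with the following property. Suppose that $0\in\pa F$, that $|\HH^s_F|\le\sigma$ in $B_1$ in the viscosity sense, and that
\[
B_1\cap\{x_n<-\sigma\}\subset B_1\cap F\subset\{x_n<\sigma\}\,.
\]
Then $\pa F$ is a $C^{1,\alpha}$ graph in $B_{1/2}$.
\end{theorem}

To connect these theorems we need the viscosity property. It rests on an inequality for sets in the cylinder $\cC=\R\times S^{n-1}$, which we equip with the measure $d\mu=dt\,d\theta$. Let $\beta=(n+s)/2$. For $x=(t,\theta)$, $y=(t',\theta')$ and a compactly supported Lipschitz function $\phi:\R\to\R$, set
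\begin{gather*}
\cK(x,y)=\big(2\cosh(t-t')-2\theta\cdot\theta'\big)^{-\beta}\,,\\
\cJ_\phi=\pa_t\big(\phi(t)\cK\big)+\pa_{t'}\big(\phi(t')\cK\big)=\big(\dot\phi(t)+\dot\phi(t')\big)\cK+\big(\phi(t)-\phi(t')\big)\pa_t\cK\,.
\end{gather*}

\begin{lemma}\label{lem cyl}
Let $F\subset\cC\cap\{t\le0\}$ satisfy $\int_F\int_{F^c}\cK\,d\mu\,d\mu<\infty$. If $\phi$ is nondecreasing on $(-\infty,0)$, then $\int_F\int_{F^c}\cJ_\phi\,d\mu\,d\mu\ge0$.
\end{lemma}

\begin{proof}
Let $u=\chi_F$. We have $\min\{|t-t'|,1\}|\pa_t\cK|\le C\cK$. Hence, by Fubini's theorem, the integral in question equals $\int\dot\phi(\lambda)(q_1(\lambda)-q_2(\lambda))\,d\lambda$, where
\begin{align*}
q_1(\lambda)&=\int_{S^{n-1}}\int_\cC|u(\lambda,\theta)-u(y)|\,\cK((\lambda,\theta),y)\,d\mu(y)\,d\theta\,,\\
q_2(\lambda)&=\int_{\{t>\lambda\}}\int_{\{t'<\lambda\}}|u(x)-u(y)|\,|\pa_t\cK|\,d\mu(y)\,d\mu(x)
\end{align*}
are locally integrable functions. For $\lambda>0$ we have $q_1(\lambda)=q_2(\lambda)$, because $u=0$ on $\{t\ge\lambda\}$. It is therefore enough to show that $q_1(\lambda)\ge q_2(\lambda)$ whenever both are finite.

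On $\cC_+=(0,\infty)\times S^{n-1}$ define $u_0(t,\theta)=u(\lambda,\theta)$, $u_\pm(t,\theta)=u(\lambda\pm t,\theta)$, and the positive symmetric kernel
\[
\cL(x,y)=-\pa_t\big(2\cosh(t+t')-2\theta\cdot\theta'\big)^{-\beta}\,.
\]
A prime on a function will denote its value at $y$. We write the kernel in $q_1$ as $\int_0^\infty\cL\,dt$ and symmetrize in $x$ and $y$. This gives the absolutely convergent integral
\begin{gather*}
2(q_1-q_2)=\int_{\cC_+}\int_{\cC_+}\cL\,\Xi\,d\mu\,d\mu\,,\\
\Xi=|u_0-u_+'|+|u_0-u_-'|+|u_0'-u_+|+|u_0'-u_-|-|u_+-u_-'|-|u_--u_+'|\,.
\end{gather*}
Put $a_\pm=|u_\pm-u_0|$ and $\omega=(1-2u_0)a_+a_-$. Since $u$ takes only the values $0$ and $1$,
\[
\Xi=\begin{cases}2(a_+a_-'+a_-a_+')&\text{if }u_0=u_0'\,,\\ 2-2(a_+a_-'+a_-a_+')&\text{if }u_0\ne u_0'\,.\end{cases}
\]
In both cases $\Xi\ge2\omega\omega'$ and $|\Xi|\ge2|\omega\omega'|$. Thus $q_1-q_2\ge\iint\cL\,\omega\omega'$, and this integral converges absolutely.

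The generating function of the Gegenbauer polynomials gives
\[
\cL=\sum_{j\ge0}(\beta+j)\,e^{-(\beta+j)t}\,e^{-(\beta+j)t'}\,C_j^\beta(\theta\cdot\theta')\,.
\]
Since $\beta>(n-1)/2$, Gegenbauer's connection formula expresses $C_j^\beta$ as a nonnegative combination of the polynomials $C_i^{(n-1)/2}$, which give the zonal harmonics of $S^n\supset S^{n-1}$ \cite[Chapters 7 and 9]{AAR}. Hence each $C_j^\beta(\theta\cdot\theta')$ is a positive semidefinite kernel. We may integrate term by term over $\{t,t'>t_0\}$, and then let $t_0\to0$. This gives $\iint\cL\,\omega\omega'\ge0$.
\end{proof}

\begin{lemma}\label{lem visc}
Let $F$, $g$ and $\Omega$ be as in Theorem \ref{thm MSW}. If $F$ has an exterior tangent ball at $p\in\pa F\cap\Omega$, then $\HH^s_F(p)\le g(p)$.
\end{lemma}

\begin{proof}
After shrinking the ball and rescaling, we may assume that it is $B_1$, that $\overline{B_1}\subset\Omega$, and that $\overline{B_1}\cap\overline F=\{p\}$. We identify $\R^n\setminus\{0\}$ with $\cC$ through $x=e^{-t}\theta$, so that $F\subset\{t\le0\}$. For small $\tau>0$ let
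\[
A=A_\tau=F\cap\{t>-\tau\}\,,\qquad\phi(t)=(\tau-|t|)_+\,,\qquad X=\phi(t)\pa_t=-\phi(t)\,x\,.
\]
The sets $A_\tau$ have positive measure and finite fractional perimeter, and they shrink to $p$ as $\tau\to0$. The fields $X$ are Lipschitz, uniformly in $\tau$. On $A$ we have $\phi=\tau+t$ and $\Div X=1-n\phi$, so \eqref{weak} gives
\begin{equation}\label{v1}
\de P_s(F)[X]=(g(p)+o(1))|A|\qquad\text{as }\tau\to0\,.
\end{equation}
Almost every $x\in F\setminus A$ lies outside the support of $X$. For such $x$ we have $\int_{\R^n}J_X(x,y)\,dy=0$, and $J_X(x,y)=0$ for almost every $y\in F\setminus A$. As $J_X$ is symmetric, it follows that
\begin{equation}\label{v2}
\de P_s(F)[X]=\int_A\int_{A^c}\tc_F(y)J_X\,dy\,dx=\de P_s(A)[X]-2\int_A\int_{F\setminus A}J_X\,dy\,dx\,.
\end{equation}

\smallskip
\noindent{\it Step one}: We show that, for small $\tau$,
\begin{equation}\label{v3}
\int_A\int_{A^c}\phi(t)K(x-y)\,dy\,dx\le C\tau^{1-s}|A|\,.
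\end{equation}
On $A$ the field $X$ equals $(\log|x|-\tau)x$. On a small ball around $p$ containing $A$, the gradient of this expression is $p\otimes p+o(1)$. Hence $X$ agrees on $A$ with $(p\cdot x)p+Y$, where $Y$ is defined on $\R^n$ and $\Lip(Y)=o(1)$. Since $P_s(A)=c\int|\xi|^s|\widehat{\chi_A}|^2d\xi$, differentiation along the linear stretching in the direction $p$ gives
\[
\de P_s(A)[(p\cdot x)p]=c\int\Big(1-s\frac{(p\cdot\xi)^2}{|\xi|^2}\Big)|\xi|^s|\widehat{\chi_A}|^2\,d\xi\ge(1-s)P_s(A)\,.
\]
So $\de P_s(A)[X]\ge\frac{1-s}2P_s(A)$ for small $\tau$. The distance from $x\in A$ to $F\setminus A$ is at least $\tau+t$. Therefore \eqref{v1} and \eqref{v2} yield
\[
P_s(A_\tau)\le C\int_{A_\tau}(\tau+t)^{-s}\,dx\,.
\]
On $A_\tau$ we have $\phi=\int_0^\tau\chi_{A_\sigma}\,d\sigma$. The left side of \eqref{v3} is thus at most
\[
\int_0^\tau P_s(A_\sigma)\,d\sigma\le C\int_{A_\tau}\int_{-t}^\tau(\sigma+t)^{-s}\,d\sigma\,dx\le C\tau^{1-s}|A_\tau|\,.
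\]

\smallskip
\noindent{\it Step two}: We compare \eqref{v2} with its analogue on the cylinder. Fix a small $r>0$, let $N=B_r(p)$, and take $\tau$ so small that $A\subset B_{r/2}(p)$. Constants in this step do not depend on $r$ or $\tau$. Define
\[
\tilde F=(F\cap N)\cup(\{t<-\tau\}\setminus N)\,.
\]
This set satisfies the hypotheses of Lemma \ref{lem cyl}, and $\tilde F\cap\{t>-\tau\}=A$. The lemma and the argument for \eqref{v2} give
\begin{equation}\label{v4}
\int_A\int_{A^c}\tc_{\tilde F}(y)\,\cJ_\phi\,d\mu(y)\,d\mu(x)\ge0\,.
\end{equation}
We split the inner integrals in \eqref{v2} and \eqref{v4} according to whether $y\in N$.

With $w=e^{-(n-s)(t+t')/2}$ we have $K(x-y)\,dx\,dy=w\cK\,d\mu\,d\mu$, and hence
\[
J_X\,dx\,dy=w\Big(\cJ_\phi-\frac{n-s}2\big(\phi(t)+\phi(t')\big)\cK\Big)d\mu\,d\mu\,.
\]
For $x\in A$ and $y\in N$, both $|\tau+t'|$ and $\phi(t')$ are at most $\phi(t)+C|x-y|$. Therefore
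\[
\big|J_X\,dx\,dy-e^{(n-s)\tau}\cJ_\phi\,d\mu\,d\mu\big|\le C\big(\phi(t)+|x-y|\big)K(x-y)\,dx\,dy\,.
\]
By \eqref{v3}, the part of \eqref{v2} with $y\in N$ differs from $e^{(n-s)\tau}$ times the same part of \eqref{v4} by at most $C(\tau^{1-s}+r^{1-s})|A|$.

For $y\notin N$ the kernels are not singular. Moreover $|X|\le C\tau$, $\Div X=1+O(\tau)$ on $A$, and $X$ is supported in a shell of measure $O(\tau)$. So, as $\tau\to0$, uniformly for almost all $x\in A$,
\begin{align*}
\int_{N^c}\tc_F(y)J_X\,dy&\to\int_{N^c}\tc_F(y)K(p-y)\,dy\,,\\
\int_{N^c}\tc_{\tilde F}(y)\cJ_\phi\,d\mu(y)&\to\int_{N^c}{\rm sign}(t')\,\cK(p,y)\,d\mu(y)\,.
\end{align*}
The last integral is $O(r^{1-s})$. Indeed, $\cK(p,\cdot)$ and $\mu$ are invariant under $t'\mapsto-t'$, and $N$ differs from its image under this map only within the set $\{||y-p|-r|\le Cr^2\}$.

We combine these estimates with \eqref{v1}, \eqref{v2} and \eqref{v4}, divide by $|A|$, and let $\tau\to0$. The result is
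\[
\int_{B_r(p)^c}\tc_F(y)K(p-y)\,dy\le g(p)+Cr^{1-s}\,.
\]
Letting $r\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop reg} under {\rm(h1)}]
Apply Lemma \ref{lem visc} to $E$ with $g$, and to the complement of $E$ with $-g$. It shows that $\HH^s_E$ is locally bounded in $H$ in the viscosity sense. The bound is multiplied by $r_j^s$ when $E$ is replaced by $(E-p)/r_j$. Hence Theorem \ref{thm Moy} applies at every point $p$ as in Theorem \ref{thm MSW}(i). So the relatively closed set $\Sigma$ of points of $M$ near which $E$ is not of class $C^1$ has dimension at most $n-2$.

It remains to prove the convergence near a point of $M\setminus\Sigma$. In suitable coordinates the point is $0$, and near it $E$ agrees with the subgraph $S$ of a compactly supported Lipschitz function $f:\R^{n-1}\to\R$. Near $0$, the difference $\HH^{s,\e}_E-\HH^{s,\e}_S$ converges uniformly to a smooth function $V$. Setting $G_\e(a,z)=\int_0^aK_\e(z,t)\,dt$ for $\e\ge0$, we have
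\begin{equation}\label{graph}
\begin{split}
\HH^{s,\e}_S(z,f(z))&=2\int G_\e(f(z)-f(w),z-w)\,dw\\
&=\int\big[G_\e(f(z)-f(z+w),w)+G_\e(f(z)-f(z-w),w)\big]\,dw\,.
\end{split}
\end{equation}
Let $\xi$ be Lipschitz and supported in a small ball $B\subset\R^{n-1}$ around $0$. We use \eqref{weak} and \eqref{approx} with a field equal to $\xi e_n$ near the graph, and obtain
\[
\iint G_0(f(z)-f(w),z-w)\,(\xi(z)-\xi(w))\,dz\,dw=\int b\,\xi\,dz\,,
\]
where $b(z)=(g-V)(z,f(z))$ is Lipschitz on $B$. Subtract this equation from its translate by a small vector $a$. The function $v=(f(\cdot+a)-f)/|a|$ is bounded by $\Lip(f)$, and for $\xi$ supported in $\frac12B$
\[
\iint\mathcal A(z,w)(v(z)-v(w))(\xi(z)-\xi(w))\,dz\,dw\le C\|\xi\|_{L^1}\,.
\]
Here $\mathcal A$ is comparable to $|z-w|^{-n-s}$, uniformly in $a$. Choose $\xi=\psi^2v$, with $\psi$ a smooth cutoff equal to $1$ near $0$, and use
\[
(v-v')(\psi^2v-\psi'^2v')=(\psi v-\psi'v')^2-vv'(\psi-\psi')^2\,,
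\]
where primes denote values at $w$. This bounds $\psi v$ in $H^{(1+s)/2}(\R^{n-1})$, uniformly in $a$. Hence $\psi\nabla f\in H^{(1+s)/2}$. On a smaller ball $B'$ and for small $w$, it follows that
\[
\int_{B'}|f(z+w)+f(z-w)-2f(z)|\,dz\le C|w|^{(3+s)/2}\,.
\]
The last integrand in \eqref{graph} is bounded by $|f(z+w)+f(z-w)-2f(z)|\,|w|^{-n-s}$. This is integrable over $B'\times\R^{n-1}$, because $(3+s)/2>1+s$. By dominated convergence, $\HH^{s,\e}_E(z,f(z))$ converges in $L^1(B')$. By \eqref{weak} and \eqref{approx}, the limit is $g(z,f(z))$.
\end{proof}

\section{Proof of the Chord Estimate}

Let $e$ be a horizontal unit vector. A \emph{chord} of $E$ is a connected component of the intersection of $E$ with a line parallel to $e$. For $x\in E$, let $c_e(x)$ be the $e$-coordinate of the midpoint of the chord through $x$. The endpoints of this chord are semicontinuous in $x$, so $c_e$ is a Borel function. Its average $\bar c$ over $E$ is the $e$-coordinate of the barycenter of $E$.

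\begin{proposition}\label{prop chord}
Under {\rm(h1)} or {\rm(h2)}, we have $c_e\le\bar c+\ell$ almost everywhere in $E$, with $\ell$ as in \eqref{ell}.
\end{proposition}

\begin{proof}
We may assume that $\de_s(E)<\infty$ and $e=e_1$. Write $c=c_e$, $x=(x_1,z)$ and $y=(y_1,w)$, with $z,w\in\R^{n-1}$. For a chord $I$, let $a_I$ and $b_I$ be its left and right endpoints, $|I|$ its length, and $c_I$ the value of $c$ on it. Set
\begin{gather*}
k_\e(x)=-\pa_1K_\e(x)=\frac{(n+s)\,x_1}{(|x|^2+\e^2)^{(n+s+2)/2}}\,,\\
\kappa_\e=\frac{n+s}{(D^2+\e^2)^{(n+s+2)/2}}\,.
\end{gather*}
Then $\pa_1\HH^{s,\e}_E=2k_\e*\chi_E$. Fix a smooth, bounded, nondecreasing function $\Phi:\R\to\R$ with bounded derivative.

\smallskip
\noindent{\it Step one}: We show that, if $I$ and $J$ are chords with $c_I\ge c_J$, then
\begin{equation}\label{two}
\int_I\int_Jk_\e(x-y)\,dy_1\,dx_1\ge\kappa_\e|I||J|(c_I-c_J)\,.
\end{equation}
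Let $m(t)$ be the density of the variable $t=x_1-y_1$ under $dx_1\,dy_1$ on $I\times J$. It is a nonincreasing function of $|t-(c_I-c_J)|$, so $m(t)\ge m(-t)$ for $t>0$. If $t>0$ and $m(t)>0$, then $(t,z-w)$ is a difference of two points of $E$, and so $k_\e(t,z-w)\ge\kappa_\e t$. Since $k_\e$ is odd in $t$, the left side of \eqref{two} equals
\[
\int_0^\infty k_\e(t,z-w)\big(m(t)-m(-t)\big)\,dt\ge\kappa_\e\int_\R t\,m(t)\,dt=\kappa_\e|I||J|(c_I-c_J)\,.
\]

\smallskip
\noindent{\it Step two}: We test the equation away from the singularities. Let $Z\subset\R^{n-1}$ be the image of the compact set $\Sigma\cup(\overline E\cap\pa H)$ under the projection $x\mapsto z$. The direction $e_1$ is horizontal, so $\pa H$ projects onto a set of dimension $n-2$. Hence
\begin{equation}\label{Z}
\Ha^{n-1-s}(Z)=0\,.
\end{equation}
Let $\zeta:\R^{n-1}\to[0,1]$ be smooth, with bounded gradient and equal to $1$ near $Z$, and let $\eta=1-\zeta$. Define
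\[
\Lambda_\e=\int_E\eta\,\Phi(c)\,\pa_1\HH^{s,\e}_E\,dx=\int\eta(z)\sum_I\Phi(c_I)\big(\HH^{s,\e}_E(b_I)-\HH^{s,\e}_E(a_I)\big)\,dz\,,
\]
where the sum runs over the chords on the line with coordinate $z$. For $z$ in the support of $\eta$, the endpoints lie in a fixed compact subset of $M\setminus\Sigma$. By Proposition \ref{prop reg} and the area formula,
\begin{equation}\label{limit}
\lim_{\e\to0}\Lambda_\e=\int\eta(z)\sum_I\Phi(c_I)\big(g(b_I)-g(a_I)\big)\,dz\,.
\end{equation}
On the other hand, $\Lambda_\e=2\int_E\int_E\eta(z)\Phi(c(x))k_\e(x-y)\,dy\,dx$. For bounded $\psi$ put
\[
\mathcal R_\e(\psi)=\int_E\int_E\big(\eta(z)-\eta(w)\big)\psi(x)\,k_\e(x-y)\,dy\,dx\,.
\]
Since $k_\e$ is odd,
\[
\Lambda_\e=\int_E\int_E\frac{\eta(z)+\eta(w)}2\big(\Phi(c(x))-\Phi(c(y))\big)k_\e(x-y)\,dy\,dx+\mathcal R_\e(\Phi(c))\,.
\]
The factors in front of $k_\e$ are constant on each pair of chords. Thus \eqref{two} gives
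\begin{equation}\label{lower}
\begin{split}
\Lambda_\e\ge{}&\kappa_\e\int_E\int_E\frac{\eta(z)+\eta(w)}2\big(\Phi(c(x))-\Phi(c(y))\big)\big(c(x)-c(y)\big)\,dy\,dx\\
&+\mathcal R_\e(\Phi(c))\,.
\end{split}
\end{equation}

\smallskip
\noindent{\it Step three}: We construct cutoffs $\zeta=\zeta_j$ such that $\zeta_j\to0$ almost everywhere in $H$ and
\begin{equation}\label{rem}
\lim_{j\to\infty}\limsup_{\e\to0}|\mathcal R_\e(\Phi(c))|=0\,.
\end{equation}
For fixed $z\ne w$ let $W(x_1)=\int_\R\chi_E(y_1,w)K_\e(x-y)\,dy_1$. Then $0\le W\le C|z-w|^{1-n-s}$ uniformly in $\e$, and
\begin{equation}\label{RW}
\mathcal R_\e(\psi)=-\iint\big(\eta(z)-\eta(w)\big)\sum_I\int_I\psi\,W'\,dx_1\,dw\,dz\,.
\end{equation}

\noindent\textit{Case one: $E$ satisfies} (h2). Here $\Sigma=\emptyset$. Take $\zeta_j=\zeta_*(jx_n)$, where $\zeta_*=1$ on $(-\infty,1]$ and $\zeta_*=0$ on $[2,\infty)$. Let $N(z)$ be the number of chords on the line $z$. Since $\Phi(c)$ is constant on each chord, the sum in \eqref{RW} is at most $CN(z)|z-w|^{1-n-s}$ in absolute value, and it vanishes unless $y_n>0$. Integrating first in the horizontal components of $w$, we find
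\begin{align*}
|\mathcal R_\e(\Phi(c))|&\le C\int N(z)\int_0^\infty\frac{|\zeta_*(jx_n)-\zeta_*(jy_n)|}{|x_n-y_n|^{1+s}}\,dy_n\,dz\\
&\le C\int N(z)\,x_n^{-s}\min\Big\{1,\frac1{jx_n}\Big\}\,dz\,.
\end{align*}
By the area formula and \eqref{growth}, $\int N(z)x_n^{-s}\,dz<\infty$. So \eqref{rem} follows by dominated convergence.

\noindent\textit{Case two: $E$ satisfies} (h1). By \eqref{Z} we can cover $Z$ by finitely many open balls whose radii satisfy $\sum_ir_i^{n-1-s}<1/j$. Let $\xi_i$ be a standard smooth cutoff, equal to $1$ on the $i$-th ball and supported in its double, and let $\zeta_j=1-\prod_i(1-\xi_i)$. By scaling,
\[
[\zeta_j]:=\iint\frac{|\zeta_j(z)-\zeta_j(w)|}{|z-w|^{n-1+s}}\,dz\,dw\le\frac Cj\,,\qquad\|\zeta_j\|_{L^1}\le\frac Cj\,.
\]
After passing to a subsequence, $\zeta_j\to0$ almost everywhere.

We now have no bound on the number of chords, so we compare $\Phi(c)$ with the smooth function $\Phi(x_1)$. Let $\psi=\Phi(c)-\Phi(x_1)$. On a chord $I=(a,b)\times\{z\}$, integration by parts and the monotonicity of $\Phi$ give
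\[
\Big|\int_I\psi\,W'\,dx_1\Big|\le2\big(\Phi(b)-\Phi(a)\big)\sup W\,.
\]
The chords on a line are disjoint, so the numbers $\Phi(b)-\Phi(a)$ add up to at most the oscillation of $\Phi$. By \eqref{RW},
\begin{equation}\label{comp}
|\mathcal R_\e(\Phi(c))-\mathcal R_\e(\Phi(x_1))|\le C[\zeta_j]\,.
\end{equation}
Next, $k_\e(x-y)$ has zero integral in $y_1$. We may therefore replace the integral over $y\in E$ in $\mathcal R_\e$ by minus the integral over $y\in E^c$. As $P_s(E)<\infty$, dominated convergence gives
\[
\lim_{\e\to0}\mathcal R_\e(\Phi(x_1))=\int_E\int_{E^c}\big(\zeta_j(z)-\zeta_j(w)\big)\Phi(x_1)\,k_0(x-y)\,dy\,dx\,.
\]
Consider the horizontal field $X_j=\zeta_j(z)\Phi(x_1)e_1$. By \eqref{first},
\[
\big|J_{X_j}+\big(\zeta_j(z)-\zeta_j(w)\big)\Phi(x_1)k_0(x-y)\big|\le C\big(\zeta_j(z)+\zeta_j(w)\big)K(x-y)\,,
\]
with $C$ independent of $j$. Since only the restriction of $X_j$ to $E$ matters, \eqref{weak} holds for $X_j$. Hence
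\[
\Big|\lim_{\e\to0}\mathcal R_\e(\Phi(x_1))\Big|\le\int_E\zeta_j\,|\pa_1(g\,\Phi(x_1))|\,dx+C\int_E\int_{E^c}\big(\zeta_j(z)+\zeta_j(w)\big)K(x-y)\,dy\,dx\,.
\]
Both terms tend to $0$ as $j\to\infty$, by dominated convergence. Together with \eqref{comp}, this proves \eqref{rem}.

\smallskip
\noindent{\it Conclusion}: In \eqref{limit} and \eqref{lower} let first $\e\to0$ and then $j\to\infty$. With $\eta_j=1-\zeta_j$ we obtain
\begin{equation}\label{master}
2\kappa_0|E|\int_E\Phi(c)(c-\bar c)\,dx\le\liminf_{j\to\infty}\int\eta_j(z)\sum_I\Phi(c_I)\big(g(b_I)-g(a_I)\big)\,dz\,.
\end{equation}
The endpoints of a chord have the same height, so
\[
|g(b_I)-g(a_I)|\le D^{-1-s}\de_s(E)\,|I|=2\kappa_0|E|\,\ell\,|I|\,.
\]
For $\Phi\ge0$, inequality \eqref{master} therefore gives $\int_E\Phi(c)(c-\bar c-\ell)\,dx\le0$. Choose $\Phi$ to vanish exactly on $(-\infty,\bar c+\ell]$. Then the integrand is nonnegative, and it is positive where $c>\bar c+\ell$. This set must have measure zero.
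\end{proof}

\begin{remark}
The proof also gives an estimate in terms of an integral deficit, which does not require $\de_s(E)<\infty$. Let $\rho$ be the reflection across $\pi=\{x\cdot e=\bar c\}$. Each chord satisfies $\int_{I\Delta\rho(I)}\dist(x,\pi)=2|I||c_I-\bar c|$. Letting $\Phi$ tend to ${\rm sign}(\cdot-\bar c)$ in \eqref{master}, we get, for every Borel function $g_0:\R\to\R$,
\[
\int_{E\Delta\rho(E)}\dist(x,\pi)\,dx\le\frac{D^{n+s+2}}{(n+s)|E|}\int_{M\setminus\Sigma}|g-g_0(x_n)|\,|\nu_E\cdot e|\,d\Ha^{n-1}\,.
\]
\end{remark}

\section{Geometry of the Cross Sections}

\begin{proof}[Proof of Theorem \ref{thm main}{\rm(b)}]
Let $x\in E$ and $y\notin E$ have the same height, and let $e=(x-y)/|x-y|$. Every ball around $y$ meets $E^c$ in a set of positive measure. So in every neighborhood of $0$ there is a set of positive measure of vectors $v$ with $x+v\in E$ and $y+v\notin E$. For such $v$, the chord through $x+v$ begins no earlier than $y+v$ and ends after $x+v$. Thus
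\[
c_e(x+v)\ge\tfrac12(x+y)\cdot e+v\cdot e\,.
\]
Here $\bar c=0$, so Proposition \ref{prop chord} gives
\begin{equation}\label{pair}
(x+y)\cdot e\le2\ell\,.
\end{equation}
Consequently
\[
|\hat x|^2-|\hat y|^2=(x+y)\cdot(x-y)\le2\ell|x-y|\le2\ell(|\hat x|+|\hat y|)\,,
\]
that is, $|\hat y|\ge|\hat x|-2\ell$. Taking the supremum over $\hat x\in E_h$, we see that every $\hat y\notin E_h$ satisfies $|\hat y|\ge R_h-2\ell$. Since $E_h$ is open, this proves both inclusions and \eqref{rad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}{\rm(a)}]
The first inequality holds because $\rho(E^*)=E^*$. Let $R^*_h\le R_h$ be the radius of $E_h^*$, and let $\omega_{n-1}\le2^{n-1}$ be the volume of the unit ball of $\R^{n-1}$. By part (b), $E_h$ contains the centered ball of radius $R_h^*-2\ell$. So
\[
\Ha^{n-1}(E_h\Delta E_h^*)=2\Ha^{n-1}(E_h^*\setminus E_h)\le4(n-1)\,\omega_{n-1}\,\ell\,(R_h^*)^{n-2}\,.
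\]
We integrate over the heights with $E_h\neq\emptyset$, which lie in an interval of length $D$. H\"older's inequality gives
\[
|E\Delta E^*|\le4(n-1)\,\omega_{n-1}^{\frac1{n-1}}\,\ell\,D^{\frac1{n-1}}|E|^{\frac{n-2}{n-1}}\le4D^n\Big(\frac{D^n}{|E|}\Big)^{\frac1{n-1}}\de_s(E)\,.
\]
We also have $|E\Delta E^*|\le2|E|$. The geometric mean of these two bounds, with weights $(n-1)/n$ and $1/n$, is at most $4D^n\de_s(E)^{(n-1)/n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor drop}]
The first assertion is Theorem \ref{thm main}(b) with $\ell=0$. For the second, note that $\int_{H^c}K(x-y)\,dy=c_0x_n^{-s}$ with $c_0=c_0(n,s)$. A bounded set of finite energy therefore has $P_s(E)<\infty$, and
\[
\mathcal E_s(E)=P_s(E)+\int_E\big((\gamma-1)c_0x_n^{-s}+G(x_n)\big)\,dx\,.
\]
If $E$ is critical, the first variation of $\mathcal E_s$ on tangent fields is a constant multiple $\lambda\int_E\Div X$ of the first variation of volume. If $|E|>0$, it follows that (h1) holds with $g=\lambda+(1-\gamma)c_0x_n^{-s}-G(x_n)$. In particular $\de_s(E)=0$.
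\end{proof}

\begin{proof}[Proof of Corollary \ref{cor alex}]
Suppose first that $E$ is bounded, and let $b=0$. Every direction $e$ is horizontal for some half-space containing $\overline E$. In that half-space (h1) or (h2) holds, with $\de_s(E)\le D^{1+s}L$. The proof of \eqref{pair} then gives $|x|^2-|y|^2\le d\,|x-y|$ for all $x\in E$ and $y\notin E$. So $|y|\ge|x|-d$, and the inclusions hold with $R=\sup_E|x|$.

It remains to show that $E$ is bounded when $g$ is constant. Suppose that $p_j\in\pa E$ and $|p_j|\to\infty$. The sets $E-p_j$ solve the same equation and have the same fractional perimeter. They tend to the empty set in $L^1_{\rm loc}$, because $|E|<\infty$. Their boundaries contain $0$, which contradicts Theorem \ref{thm MSW}(ii). So $\pa E$ is bounded, and then so is $E$.
\end{proof}

\section{Optimality of the Estimates}

\begin{proof}[Proof of Theorem \ref{thm sharp}{\rm(a)} and {\rm(b)}]
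Let $0<\lambda\le r$, with $r$ small. Let $F\subset\{|\hat x|<r\}$ be a smooth convex body of revolution about the $x_n$-axis. Let $E=F_+\cup F_-$, where $F_\pm$ are translates of $F$, compactly contained in $H$, with axes $\{\hat x=\pm\lambda e_1\}$. Suppose that their ranges of heights are at distance $d\ge1/2$ from each other. We claim that
\begin{equation}\label{ex}
\de_s(E)\le2(n+s)\,\lambda\,|E|\,D^{1+s}d^{-n-s-2}\,.
\end{equation}

On $\pa F_+$ we have $\HH^s_E=\HH^s_{F_+}-2V$, where $V=K*\chi_{F_-}$, and $\HH^s_{F_+}$ depends only on the height. At a fixed height in the range of $F_+$, we can write $V=\psi(|\hat x+\lambda e_1|^2)$. The horizontal Hessian of $K$ is
\[
-(n+s)|x|^{-n-s-2}\Big({\rm Id}-(n+s+2)\frac{\hat x\otimes\hat x}{|x|^2}\Big)\,.
\]
For small $r$ its norm is at most $(n+s)d^{-n-s-2}$ on $\{|\hat x|\le4r,\ |x_n|\ge d\}$. The horizontal gradient of $V$ vanishes on the axis of $F_-$, so $|\psi'|\le\frac12(n+s)|F|d^{-n-s-2}$ in the relevant range.

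If $p,q\in\pa F_+$ have the same height, then $|\hat p-\lambda e_1|=|\hat q-\lambda e_1|$. Hence
\[
|\hat p+\lambda e_1|^2-|\hat q+\lambda e_1|^2=4\lambda\,e_1\cdot(p-q)\,.
\]
It follows that $|\HH^s_E(p)-\HH^s_E(q)|\le4(n+s)\lambda|F|d^{-n-s-2}|p-q|$. The same holds on $\pa F_-$. Since $|E|=2|F|$, this proves \eqref{ex}.

For (a), let $F_\pm$ be balls of radius $r$ centered at heights $1$ and $2$, and let $\lambda=r/2$. As $r\to0$, both $D$ and $d$ tend to $1$. By \eqref{ex}, the right side of \eqref{rad} is at most $2\lambda(1+o(1))$. Any vertical axis is at distance at least $\lambda$ from one of the two centers, and the cross section through that center has $R_h-r_h\ge2\lambda$.

For (b), let $F=\{|\hat x|^2/r^2+x_n^2<1\}$, and center $F_\pm$ at heights $2$ and $6$. Then $D$ is comparable to $1$, $|E|$ is comparable to $r^{n-1}$, and \eqref{ex} gives $\de_s(E)\le Cr^{n-1}\lambda$. Let $\rho$ be the reflection across any hyperplane orthogonal to $e_1$. It maps one of the sets $F_\pm$ to a horizontal translate by at least $2\lambda$. Therefore
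\[
|E\Delta\rho(E)|\ge c\,r^{n-2}\lambda\ge c\,|E|^{-\frac1{n-1}}\de_s(E)\,.
\]
Letting $r\to0$ shows that the exponent $1/(n-1)$ cannot be lowered. With $\lambda=r$ we get $\de_s(E)\le Cr^n$ and $|E\Delta\rho(E)|\ge cr^{n-1}$, so the exponent $(n-1)/n$ cannot be raised.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sharp}{\rm(c)}]
Let $E^0\subset H$ be a spherical cap with the given contact angle and with height $T$. Let $\xi\in C_c^\infty((0,T))$ be equal to $1$ on some interval. Set $\Psi_\tau(x)=x+\tau\xi(x_n)e_1$ and $E^\tau=\Psi_\tau(E^0)$. These sets are connected, are smooth up to the contact line, and coincide with $E^0$ near $\pa H$. For $p\in\pa E^0\cap H$, differentiating $\HH^{s,\e}_{E^\tau}(\Psi_\tau(p))$ and letting $\e\to0$ gives
\[
\frac d{d\tau}\HH^s_{E^\tau}(\Psi_\tau(p))=2\,{\rm p.v.}\int_{\pa E^\tau\cap H}\big(\xi(p_n)-\xi(y_n)\big)\big(\nu_{E^\tau}(y)\cdot e_1\big)K(\Psi_\tau(p)-y)\,d\Ha^{n-1}(y)\,.
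\]
The right side is Lipschitz in $p$, uniformly for small $\tau$. Near $\pa H$ this is because the integrand vanishes for $y$ close to $p$. Elsewhere, write the surface locally as a smooth graph and pair the increments $w$ and $-w$; the resulting integrand and its derivative in $p$ are $O(|w|^{2-n-s})$, which is integrable near $0$ in $\R^{n-1}$.

The function $\HH^s_{E^0}$ depends only on the height, and $\Psi_\tau$ is an isometry on each horizontal hyperplane. Hence $\de_s(E^\tau)\le C\tau$. The cross sections of $E^\tau$ are balls, centered at $0$ on one interval of heights and at $\tau e_1$ on another. So for any vertical axis, both $\sup_h(R_h-r_h)$ and $|E^\tau\Delta(E^\tau)^*|$ are at least $c\tau$.
\end{proof}

\begin{thebibliography}{CHVY}

\bibitem[AAR]{AAR} G. E. Andrews, R. Askey and R. Roy, \emph{Special Functions}, Cambridge University Press, 1999.

\bibitem[Br]{Br} F. Brock, Continuous Steiner-symmetrization, \emph{Math. Nachr.} 172 (1995).

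\bibitem[BF]{BF} D. Bucur and I. Fragal\`a, Alexandrov theorem for general nonlocal curvatures: the geometric impact of the kernel, arXiv:2202.03180.

\bibitem[CFSW]{CFSW} X. Cabr\'e, M. M. Fall, J. Sol\`a-Morales and T. Weth, Curves and surfaces with constant nonlocal mean curvature: meeting Alexandrov and Delaunay, \emph{J. Reine Angew. Math.} 745 (2018).

\bibitem[CRS]{CRS} L. Caffarelli, J.-M. Roquejoffre and O. Savin, Nonlocal minimal surfaces, \emph{Comm. Pure Appl. Math.} 63 (2010).

\bibitem[CHVY]{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone and Y. Yao, Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics, \emph{Invent. Math.} 218 (2019).

\bibitem[CFMN]{CFMN} G. Ciraolo, A. Figalli, F. Maggi and M. Novaga, Rigidity and sharp stability estimates for hypersurfaces with constant and almost-constant nonlocal mean curvature, \emph{J. Reine Angew. Math.} 741 (2018); arXiv:1503.00653.

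\bibitem[DM]{DM} M. G. Delgadino and F. Maggi, Alexandrov's theorem revisited, \emph{Anal. PDE} 12 (2019).

\bibitem[DV]{DV} M. G. Delgadino and M. Vaughan, Continuous symmetrizations and uniqueness of solutions to nonlocal equations, arXiv:2310.13221.

\bibitem[FL]{FL} R. L. Frank and E. H. Lieb, Inversion positivity and the sharp Hardy--Littlewood--Sobolev inequality, \emph{Calc. Var. Partial Differential Equations} 39 (2010).

\bibitem[Ki]{Kim} M. Kim, Removable singularities for nonlocal minimal graphs, preprint, 2025.

\bibitem[MV]{MV} F. Maggi and E. Valdinoci, Capillarity problems with nonlocal surface tension energies, \emph{Comm. Partial Differential Equations} 42 (2017); arXiv:1606.08610.

\bibitem[Mi]{Mi} C. Mihaila, Axial symmetry for fractional capillarity droplets, arXiv:1710.03421.

\bibitem[MSW]{MSW} V. Millot, Y. Sire and K. Wang, Asymptotics for the fractional Allen--Cahn equation and stationary nonlocal minimal surfaces, \emph{Arch. Ration. Mech. Anal.} 231 (2019); arXiv:1610.07194.

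\bibitem[Mo]{Mo} J. Moy, $C^{1,\alpha}$ regularity of hypersurfaces of bounded nonlocal mean curvature in Riemannian manifolds, arXiv:2303.02496.

\bibitem[Th]{Th} J. Thompson, Stability results for nonlocal Serrin-type problems, antisymmetric Harnack inequalities, and geometric estimates, arXiv:2507.09219.

\bibitem[WW]{WW} K. Wang and Y. Wang, Improvement of flatness for stationary nonlocal minimal surfaces, arXiv:2612.16649.

\bibitem[We]{We} H. C. Wente, The symmetry of sessile and pendent drops, \emph{Pacific J. Math.} 88 (1980).

\end{thebibliography}

\end{document}
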